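\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\X{\mathcal{X}}
\def\E{\mathcal{E}}
\def\W{\mathcal{W}}
\def\T{\mathsf{T}}
\def\G{\Gamma}
\def\Gt{\tilde\Gamma}
\def\diag{\operatorname{diag}}
\def\Trace{\operatorname{Trace}}
\def\mat#1{\begin{pmatrix}#1\end{pmatrix}}
\def\br#1{\left\langle#1\right\rangle}

\begin{document}
\centerline{\LARGE Confinement of arbitrary singularities for the}
\smallskip
\centerline{\LARGE difference equations of unitary matrix integrals}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

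\begin{abstract}
Unitary matrix integrals with a potential of degree $N$ satisfy a pair of difference equations of order $2N$, which generalize the discrete Painlev\'e II equation. Adler, van Moerbeke and Vanhaecke showed that their generic singularity, a single simple pole, is confined. We remove the genericity assumption. For every $N$ and all values of the coefficients, we determine exactly which initial conditions are recovered after the singularities they run into. For $N\geq2$ these are all admissible initial conditions outside an explicit set of codimension $2N-1$, on which confinement fails. Starting from finite values, a solution never has more than $2N-1$ consecutive poles, and this bound is optimal. The degrees of the iterates grow exactly quadratically. The proofs realize the recursion as a Schlesinger transformation and control it by Toeplitz determinants.
\end{abstract}

\tableofcontents

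\section{Introduction}

In \cite{AvM}, Adler and van Moerbeke derived recursion relations, in the size of the group, for a large family of integrals over the unitary group. Generating functions for longest increasing subsequences are among these integrals (see also \cite{Bo}). With Vanhaecke, they proved in \cite{AvMV} that the generic singularity of these relations is confined, in the sense of \cite{GRP}. This paper treats all singularities, generic or not. We begin by recalling the relations.

Fix $N\geq1$ and complex numbers $u=(u_{\pm1},\dots,u_{\pm N})$ with $u_Nu_{-N}\neq0$. Put $P_1(z)=\sum_{i=1}^Nu_iz^i/i$ and $P_2(z)=\sum_{i=1}^Nu_{-i}z^i/i$, and
$$
I_k^\epsilon=\int_{U(k)}(\det M)^{\epsilon+\mu}e^{\Trace(P_1(M)+P_2(M^{-1}))}dM,\quad
x_k=(-1)^k\frac{I_k^{1}}{I_k^0},\quad y_k=(-1)^k\frac{I_k^{-1}}{I_k^0}.
$$
Write $v_k=1-x_ky_k$. Let $L_1$ be the matrix with entries $\delta_{i+1,j}-x_iy_{j-1}$ for $j\leq i+1$ and $0$ for $j>i+1$. Let $L_2^\top$ be obtained from $L_1$ by exchanging $x$ and $y$. The relations of \cite{AvM} are $\G_k=\Gt_k=0$, where
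\begin{equation}\label{rec}
\G_k=kx_k+\frac{v_k}{y_k}\left(\begin{array}{l}
P_1'(L_1)_{k+1,k}-(L_1P_1'(L_1))_{k+1,k+1}\\
\quad+\,P_2'(L_2)_{k,k+1}-(L_2P_2'(L_2))_{k,k}\end{array}\right)
\end{equation}
and $\Gt_k$ is its image under the \emph{duality} $x\leftrightarrow y$, $u_i\leftrightarrow u_{-i}$. As in \cite{AvMV}, we study them for all $k\in\Z$, independently of the integrals. They are polynomial, and
\begin{equation}\label{lead}
\G_k=u_Nv_k\cdots v_{k+N-1}\,x_{k+N}+u_{-N}v_k\cdots v_{k-N+1}\,x_{k-N}+\cdots,
\end{equation}
where the dots involve only indices $j$ with $|j-k|<N$. The \emph{self-dual case} is the reduction $x=y$, $u_i=u_{-i}$. For $N=1$ it is the discrete Painlev\'e II equation; see \cite{CT} for the link with the discrete Painlev\'e II hierarchy of \cite{CJ}.

The main theorem of \cite{AvMV} starts from generic values of $(x_j,y_j)$, $n-2N\leq j<n$, with $v_{n-1}$ of order $\lambda$. It produces formal Laurent series in $\lambda$ whose only pole is a simple one at $j=n$. It does not cover special values, where the pole is followed by further poles or is replaced by an indeterminacy. In second order, such questions are answered by Sakai's surfaces \cite{Sa}, which also give the degree growth \cite{Ta}. In higher order, the results known to us concern generic singularities or particular equations \cite{CMT,CaT,HRV}, and the recent study \cite{WGR} explicitly sets aside singular loci of codimension larger than one.

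A \emph{window of level $k$} is a point
$$
w=(x_j,y_j)_{k-N\leq j<k+N}\in\C^{4N}.
$$
By (\ref{lead}), the recursion defines birational maps $\Psi_{k,l}$ from the windows of level $k$ to those of level $l$. We call $w$ \emph{admissible} if $v_j\neq0$ for $k-N<j<k+N-1$. The last factor $v_{k+N-1}$ may vanish, and this is how a singularity is entered. An integer $l>k$ is a \emph{return time} of $w$ if $\Psi_{k,l}$ is holomorphic at $w$, with invertible differential, and $\Psi_{k,l}(w)$ is admissible. At a return time the values are finite again and the initial data have been recovered. We call $w$ \emph{confined} if it has infinitely many return times.

For a fixed initial level $k$ and $l\geq k$, put
$$
\tau_l=\prod_{j=k}^{l-1}v_j^{\,l-j}.
$$
We will see that $\tau_l$, $\tau_lx_l$ and $\tau_ly_l$ are polynomials in $w$. Define
$$
\E_k=\{w\mid\tau_1(w)=\dots=\tau_{2N}(w)=0\}\quad(k\leq0),\qquad \E_k=\emptyset\quad(k>0).
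$$

\begin{theorem}[singularity confinement: general case]\label{thm_gen}
Let $N\geq2$, and let $u$ and $k$ be arbitrary. A window $w$ of level $k$ is confined if and only if it is admissible and $w\notin\E_k$. More precisely:
\begin{enumerate}
\item[(i)] If $w$ is admissible and $w\notin\E_k$, then any $M(N)$ consecutive integers $l>k$ include a return time. Here $M(N)$ depends on $N$ only.
\item[(ii)] If $w$ is admissible and $w\in\E_k$, then $\Psi_{k,l}$ is not holomorphic at $w$ for any $l>0$. If $w$ is not admissible, it has no return time.
\item[(iii)] The admissible windows in $\E_k$, if there are any, form a set of codimension $2N-1$. They exist for $k=1-N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[singularity confinement: self-dual case]\label{thm_sd}
Let $N\geq2$. The criterion of Theorem \ref{thm_gen}, with (i) and (ii), holds for the self-dual equation on the space $\C^{2N}$ of self-dual windows. The admissible self-dual windows in $\E_k$, if there are any, form a set of codimension $N$. They exist when $u$ is real and $k\leq1-N$.
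\end{theorem}

In particular, at positive levels every singularity reached from admissible data is confined. The exceptional set contains the mirror images of the matrix integrals themselves (Example \ref{ex2}). For $N=1$ every window is confined (Remark \ref{N1}).

Our proof gives no numerical value for $M(N)$, since one singularity may begin shortly after another has ended. For the length of a single singularity we obtain the optimal bound.

\begin{theorem}[singularity patterns]\label{thm_pat}
Let $N\geq1$.
\begin{enumerate}
\item[(a)] Let $w$ be any window of level $k$ with $\tau_n(w)\neq0=\tau_{n+1}(w)$. Unless $n=0$ and $w\in\E_k$, this singularity has a \emph{type} $(p,q)$, with $p,q\geq1$ and $p+q\leq2N$, such that
$$
\tau_{n+1}(w)=\dots=\tau_{n+p+q-1}(w)=0,\qquad\tau_{n+p+q}(w)\neq0.
$$
If $p=1$, then $x_{n+1},\dots,x_{n+q}$ are infinite at $w$. If $q=1$, then $y_{n+1},\dots,y_{n+p}$ are infinite at $w$. In the self-dual case $p=q$.
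\item[(b)] Let $n\neq0$. For generic $u$, every type arises from an admissible window. The type $(2N-1,1)$ does so for every $u$.
\item[(c)] Consider any solution with values in $\C((\lambda))$, no $v_j$ being zero, that has no poles at some $2N$ consecutive indices. Then it has poles at no more than $2N-1$ consecutive indices. For every $u$ this bound is attained.
\item[(d)] Let $N\geq2$. At a very general window of level $n-N$ with $v_{n-1}=0$, the functions $x_n,y_n$ have simple poles and all other $x_j,y_j$ $(j\in\Z)$ are holomorphic. The same holds in the self-dual case.
\end{enumerate}
\end{theorem}

Part (c) has no exceptional set. Part (d) recovers the main theorem of \cite{AvMV}, for every $u$ and with convergent series; it is the case of type $(1,1)$. Finally, confinement alone does not imply zero algebraic entropy \cite{HV}, so we determine the degree growth as well.

\begin{theorem}[degree growth]\label{thm_deg}
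For all $N\geq1$, $u$ and $k$, in the general and in the self-dual case, there are constants $0<c<C$ such that $cm^2\leq\deg\Psi_{k,k+m}\leq Cm^2$ for all $m\geq1$.
\end{theorem}

We do not use the Toeplitz flow. Instead we attach to each window a $2\times2$ linear differential system, on which the recursion acts by Schlesinger transformations \cite{JM} (Sections \ref{sec_states} and \ref{sec_link}). A transformation by $m$ steps can exist even when the intermediate steps do not. The type of a singularity is read off from one entry of the system (Section \ref{sec_sing}), and a recurrence argument in the Zariski topology brings the orbit back to an admissible window (Section \ref{sec_conf}). Theorem \ref{thm_deg} is proved in Section \ref{sec_deg}.

Several ideas are borrowed. Lax pairs for the self-dual hierarchy are in \cite{CJ,CT}. Viewing discrete Painlev\'e maps as isomorphisms between moduli spaces of connections is standard \cite{IIS,ArB}, and our bound $p+q\leq2N$ is a relative of Bolibruch's bound on the splitting type of an irreducible connection \cite{AB}. Determinant formulas for generic solutions, with entries generated by a Riccati equation, appear for Painlev\'e II in \cite{JKM}. The blocks of vanishing determinants are those of the Pad\'e table \cite{Gr}. Arguments like that of Lemma \ref{recur} are familiar in algebraic dynamics, see \cite{BGT}.

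\section{A space $\X$ of linear systems}\label{sec_states}

\subsection{States}

Let $\theta=z\,d/dz$ and $J=\diag(1,-1)$. A \emph{state} is a pair $S=(A,g)$, where $g\in SL_2(\C)$ and $A=\sum_{i=-N}^NA^{(i)}z^i$ is a traceless $2\times2$ matrix, with
$$
A^{(N)}=\tfrac12u_NJ,\qquad A^{(-N)}=-\tfrac12u_{-N}\,gJg^{-1}
$$
for some non-zero $u_{\pm N}$. The states form a smooth irreducible affine variety $\X\cong(\C^*)^2\times SL_2\times\C^{6N-3}$, of dimension $6N+2$.

Both leading coefficients have distinct eigenvalues. By the standard formal reduction at an irregular singular point \cite{JMU}, there are a unique number $\kappa$, a unique Laurent polynomial
$$
\omega(z)=\mu+\sum_{i=1}^N(u_iz^i-u_{-i}z^{-i}),
$$
and unique formal series $Y^\infty=I+O(z^{-1})$ and $Y^0=g+O(z)$ such that
\begin{equation}\label{formal}
\theta Y^\infty=AY^\infty-\tfrac12(\omega+\kappa)Y^\infty J,\qquad
\theta Y^0=AY^0-\tfrac12(\omega-\kappa)Y^0J.
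\end{equation}
(The negative powers of $\omega$ at $\infty$, and the positive ones at $0$, only affect a diagonal factor of $Y$.) Both series have determinant $1$. The reduction divides only by $u_{\pm N}$ and by integers, so $\kappa$, $\mu$, $u$ and the coefficients of $Y^\infty,Y^0$ are regular functions on $\X$. We call $\kappa$ the \emph{level} of $S$.

For $c\in\C^*$, the \emph{rescaled} state $c\cdot S$ is obtained by conjugating $A,g,Y^\infty,Y^0$ by $\diag(c,1)$.

Put $f=Y^\infty_{12}/Y^\infty_{22}=O(z^{-1})$ and, if $g_{22}\neq0$, put $f^0=Y^0_{12}/Y^0_{22}$. Both satisfy the Riccati equation
\begin{equation}\label{ric}
\theta f=A_{12}+2A_{11}f-A_{21}f^2.
\end{equation}

\subsection{Transformations}

Let $m\in\Z$. A state $S'$ is an \emph{$m$-transform} of $S$ if it has the same $\omega$, has level $\kappa+m$, and
\begin{equation}\label{transf}
Y'^\infty=TY^\infty\diag(z^{-m},1),\qquad Y'^0=TY^0\diag(1,z^{-m})
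\end{equation}
for some matrix $T$ of Laurent polynomials. Then $\det T=z^m$, so transforms can be composed and inverted. For $m=0$ the matrix $T$ equals $I$ at $\infty$ and is finite at $0$, so $T=I$ and $S'=S$. It follows that $S$ has at most one $m$-transform. We denote it by $\T_mS$. The map $\T_m$ is injective and commutes with rescaling.

Write $[\,\cdot\,]_+$ for the part of a series with exponents $\geq0$. For $m\geq1$, let $\Delta_m(S)$ be the determinant of the linear map
$$
t_1\longmapsto t_1Y^0_{12}-[t_1f]_+Y^0_{22}\pmod{z^m}
$$
on polynomials of degree $<m$. Put $\Delta_0=1$. The $\Delta_m$ are regular functions on $\X$.

\begin{lemma}\label{lem_T}
For $m\geq1$, the state $S$ has an $m$-transform if and only if $\Delta_m(S)\neq0$. The map $\T_m$ is an isomorphism of $\{\Delta_m\neq0\}$ onto an open subset of $\X$. The matrix $\Delta_mT$ is polynomial in $z$, with coefficients regular on $\X$.
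\end{lemma}

\begin{proof}
For a row $t=(t_1,t_2)$ of Laurent polynomials and a constant row $c=(c_1,c_2)$, consider the conditions
\begin{equation}\label{row}
tY^\infty\diag(z^{-m},1)=c+O(z^{-1}),\qquad tY^0\diag(1,z^{-m})=O(1).
\end{equation}
They say that $t_1=c_1z^m+\cdots$ is a polynomial of degree at most $m$, that $t_2=c_2-[t_1f]_+$, and that $t_1Y^0_{12}+t_2Y^0_{22}=O(z^m)$. This is a linear system for the $m$ lower coefficients of $t_1$, with determinant $\Delta_m$.

If $\Delta_m\neq0$, take the solutions for $c=(1,0)$ and $c=(0,1)$ as the rows of $T$, and define $Y'^\infty,Y'^0$ by (\ref{transf}). The Laurent polynomial $z^{-m}\det T$ is $1$ at $\infty$ and finite at $0$, so it equals $1$. The traceless Laurent polynomial $A'=TAT^{-1}+(\theta T)T^{-1}-m/2$ satisfies (\ref{formal}) with $Y'^\infty,Y'^0$ and $\kappa+m$. These equations give the expansions of $A'$ at $\infty$ and $0$, and show that $(A',Y'^0(0))$ is a state.

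Conversely, suppose that $\T_mS$ exists and that $t$ solves (\ref{row}) with $c=0$. Then the Laurent polynomial $tT^{-1}$ vanishes at $\infty$ and is finite at $0$. So $t=0$, and $\Delta_m\neq0$.

Cramer's rule gives the last assertion and shows that $\T_m$ is a morphism. An injective morphism between smooth complex varieties of the same dimension is an open immersion.
\end{proof}

For $m=1$ we have $\Delta_1=g_{12}$. Solving (\ref{row}) gives
\begin{equation}\label{T1}
T=\mat{z+x'y&-x'h'\\-y/h'&1},\qquad h'=g_{12}=-1/g'_{21},\quad y=g_{22},\quad x'=g'_{11}.
\end{equation}
The image of $\T_1$ is all of $\X^\circ:=\{g_{21}\neq0\}$. Indeed, given $S'\in\X^\circ$, read $h'$ and $x'$ from $g'$, and define $y$ by $Y'^\infty_{21}=-y/(h'z)+O(z^{-2})$. Then (\ref{transf}) and (\ref{T1}) define series $Y^\infty=I+O(z^{-1})$ and $Y^0=O(1)$, which belong to a state as in the proof above.

When $y=g_{22}\neq0$, write $\phi=f-f^0=\sum_{j\in\Z}\phi_jz^j$ and
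$$
D_m=\det(\phi_{i-j})_{0\leq i,j<m},\qquad D_m^\pm=\det(\phi_{i-j\pm1})_{0\leq i,j<m}.
$$
The last condition in (\ref{row}) becomes $[t_1\phi]_+=c_2+O(z^m)$. The corresponding row of $g'$ has first entry $t_1(0)/y$ when $c=(1,0)$. In both cases its second entry is $-y$ times the coefficient of $z^m$ in $t_1\phi$. Cramer's rule therefore gives
\begin{equation}\label{toep}
\Delta_m=(-y)^mD_m,\quad g'_{11}=\frac{(-1)^mD_m^-}{yD_m},\quad
g'_{22}=\frac{(-1)^myD_m^+}{D_m},\quad g'_{12}=\frac{\Delta_{m+1}}{\Delta_m}.
\end{equation}
The last identity extends by continuity to $y=0$.

\section{The recursion relations as a map on $\X$}\label{sec_link}

\subsection{Four continued fractions}

To a sequence $(x_k,y_k)_{k\in\Z}$ we attach power series $a_k,s_k$ in $z^{-1}$ and $b_k,r_k$ in $z$. They are uniquely determined by Schur's recursions
\begin{equation}\label{schur}
\begin{aligned}
a_k&=\frac{x_k+z^{-1}a_{k+1}}{1+y_kz^{-1}a_{k+1}},&\qquad s_{k+1}&=z^{-1}\,\frac{y_k+s_k}{1+x_ks_k},\\
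b_k&=\frac{y_k+zb_{k+1}}{1+x_kzb_{k+1}},& r_{k+1}&=z\,\frac{x_k+r_k}{1+y_kr_k}.
\end{aligned}
\end{equation}
A superscript $(j)$ denotes the coefficient of $z^{-j}$ or $z^j$, as appropriate. By induction,
\begin{equation}\label{tri}
a_k^{(j)}=v_k\cdots v_{k+j-1}\,x_{k+j}+\cdots,\qquad s_k^{(j)}=v_{k-1}\cdots v_{k-j+1}\,y_{k-j}+\cdots.
\end{equation}
The dots are polynomials in the variables with indices $k,\dots,k+j-1$ and $k-j+1,\dots,k-1$ respectively. The formulas for $b_k,r_k$ are dual.

The \emph{jet} of $(a,b,s,r)$ is the list of the $4N$ coefficients $a^{(j)},b^{(j)}$ with $0\leq j<N$ and $s^{(j)},r^{(j)}$ with $1\leq j\leq N$. By (\ref{tri}), the jet at $k$ is a polynomial function of the window of level $k$, and this function is injective on admissible windows.

Put $\br F_+=\sum_{i=1}^Nu_iF^{(i)}$ for series in $z^{-1}$, and $\br F_-=\sum_{i=1}^Nu_{-i}F^{(i)}$ for series in $z$. Dropping the index $k$, we show in the Appendix that
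\begin{equation}\label{gam}
\begin{aligned}
\G&=kx+\br{\frac{a-x}{1+as}}_++\br{\frac{r(1-xb)}{1+br}}_-,\\
\Gt&=ky+\br{\frac{s(1-ya)}{1+as}}_++\br{\frac{b-y}{1+br}}_-.
\end{aligned}
\end{equation}
We also show there that the \emph{reflection} $(x_j,y_j,u_i)\mapsto(x_{-j},y_{-j},-u_{-i})$ maps solutions to solutions. From now on we allow the explicit factor $k$ in (\ref{gam}) to be any complex number $\kappa$.

\subsection{From windows to states}

For $S\in\X^\circ$ put
$$
h=-1/g_{21},\qquad x=g_{11},\qquad y=g_{22},\qquad B=\mat{1/h&x\\0&1},
$$
so that $g_{12}=hv$ with $v=1-xy$. The columns of $BY^\infty$ are multiples of $(1,-s)^\top$ and $(a,1)^\top$, and those of $BY^0$ are multiples of $(-r,1)^\top$ and $(1,b)^\top$, for unique series
$$
a=x+O(z^{-1}),\qquad s=O(z^{-1}),\qquad b=y+O(z),\qquad r=O(z).
$$
Rescaling by $c$ multiplies $h$ by $c$ and leaves these four series unchanged.

\begin{lemma}\label{lem_chart}
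The four series of a state in $\X^\circ$ satisfy $\G=\Gt=0$, with $\kappa$ in place of $k$. The map $S\mapsto(h,u,\kappa,\mathrm{jet})$ is an isomorphism of $\X^\circ$ onto $\C^*\times\{u_Nu_{-N}\neq0\}\times\C\times\C^{4N}$.
\end{lemma}

\begin{proof}
By (\ref{formal}),
\begin{equation}\label{match}
\begin{aligned}
BAB^{-1}&=(\omega+\kappa)\left(\frac12-\frac1{1+as}\mat{as&a\\s&1}\right)+O(z^{-1})&&\text{at }\infty,\\
BAB^{-1}&=(\omega-\kappa)\left(\frac12-\frac1{1+br}\mat{1&r\\b&br}\right)+O(z)&&\text{at }0.
\end{aligned}
\end{equation}
Compare the constant terms. The entry $(1,1)$ gives
\begin{equation}\label{mu}
\mu=\br{\frac{as}{1+as}}_+-\br{\frac{br}{1+br}}_-.
\end{equation}
The entries $(1,2)$ and $(2,1)$ give
$$
(\kappa+\mu)x+\br{\frac a{1+as}}_++\br{\frac r{1+br}}_-=0,\qquad
(\kappa-\mu)y+\br{\frac s{1+as}}_++\br{\frac b{1+br}}_-=0.
$$
Substituting (\ref{mu}), and using that the brackets vanish on constants, we obtain $\G=\Gt=0$.

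By (\ref{mu}), $\mu$ is a polynomial in $u$ and the jet. By (\ref{match}), every coefficient of $BAB^{-1}$ is then a polynomial in $u$, $\kappa$ and the jet. For the constant coefficient, take the entry $(1,2)$ from the second line and the other entries from the first. These formulas define a state for arbitrary $(h,u,\kappa,\mathrm{jet})$, so our map has a regular left inverse. Source and target are irreducible of dimension $6N+2$. Hence the map is dominant, and its left inverse is an inverse.
\end{proof}

Let $\Phi(h,u,\kappa,w)$ be the state whose jet is that of the window $w$. The map $\Phi$ is regular. Restricted to admissible windows it is injective, hence an isomorphism onto an open subset $\W$ of $\X$.

\begin{proposition}\label{prop_link}
Let $w,w'$ be the windows of levels $k,k+1$ of a sequence that satisfies $\G_k=\Gt_k=0$, with $\kappa$ in place of $k$. Suppose that $v_k\cdots v_{k+N-1}\neq0$ or that $v_{k-N+1}\cdots v_k\neq0$. Then
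$$
\T_1\Phi(h,u,\kappa,w)=\Phi(hv_k,u,\kappa+1,w').
$$
\end{proposition}

\begin{proof}
If $S$ and $S'=\T_1S$ lie in $\X^\circ$, then (\ref{T1}) gives $h'=hv$ and
$$
B'TB^{-1}=\frac1v\mat{z&-xz\\-y&1}.
$$
Applying this matrix to the four columns shows that the series of $S$ and $S'$ are related by (\ref{schur}).

The map $\T_1$ is an isomorphism between dense open subsets of $\X$. So a very general state has $j$-transforms in $\X^\circ$ for all $j\in\Z$. The diagonal entries of their matrices $g$ form a sequence, and their series are the series of this sequence. By Lemma \ref{lem_chart} the sequence solves the recursion. This proves the identity for a dense set of $(h,u,\kappa,w)$. By (\ref{lead}), each of the two hypotheses defines an irreducible family of data, parametrized by $w$ or by $w'$, and the identity follows by continuity.
\end{proof}

The proposition is algebraic, so it also holds over $\C((\lambda))$. Consider a solution with all $v_j\neq0$ and windows $w_j$. Put $h_{k-1}=1$, $h_j=v_jh_{j-1}$ and $S_j=\Phi(h_{j-1},u,j,w_j)$. Then, for $l\geq k$,
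\begin{equation}\label{orbit}
S_l=\T_{l-k}S_k,\qquad g(S_l)=\mat{x_l&h_l\\-1/h_{l-1}&y_l},\qquad
\Delta_{l-k}(S_k)=h_k\cdots h_{l-1}=\tau_l,
\end{equation}
the last identity by (\ref{toep}). By Lemma \ref{lem_T}, the functions $\tau_l$, $\tau_lx_l$ and $\tau_ly_l$ are therefore polynomials in $w=w_k$, as announced. We write $S(w)=\Phi(1,u,k,w)$.

On $\X$, duality is the involution
$$
\iota(A,g)=\bigl(-Jg^{-1}A(1/z)gJ,\ Jg^{-1}J\bigr).
$$
The formal series of $\iota S$ at $\infty$ and $0$ are $Jg^{-1}Y^0(1/z)J$ and $Jg^{-1}Y^\infty(1/z)J$. Thus $\iota$ preserves $\kappa$ and $h$, and replaces $\omega(z)$ by $-\omega(1/z)$. It exchanges $a$ with $b$ and $s$ with $r$, after $z\mapsto1/z$. It commutes with $\T_m$, the matrix $T$ being replaced by $z^mJg'^{-1}T(1/z)gJ$. In particular, the states of self-dual windows and all their transforms are fixed by $\iota$.

\section{Passing through a singularity}\label{sec_sing}

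\subsection{The type of a singular state}

The single step $\T_1$ fails exactly when $g_{12}=0$. In that case $A^{(\pm N)}$ are both lower triangular, so the exponents of $A_{12}$ lie strictly between $-N$ and $N$. If moreover $A_{12}=0$, we call $S$ \emph{triangular}. Otherwise, let $N-p$ and $q-N$ be the highest and the lowest exponent of $A_{12}$, and call $(p,q)$ the \emph{type} of $S$. Clearly
$$
p,q\geq1,\qquad p+q\leq2N.
$$
The involution $\iota$ replaces $A_{12}(z)$ by $g_{22}^2A_{12}(1/z)$, so it exchanges $p$ and $q$.

We call a state \emph{terminal} if some non-zero row of polynomials annihilates the second columns of $Y^\infty$ and $Y^0$. By (\ref{transf}), $\T_mS$ is terminal if and only if $S$ is.

\begin{lemma}\label{lem_block}
A triangular state is terminal and has level $0$. For a state of type $(p,q)$, we have $\Delta_m=0$ for $0<m<p+q$, and $\Delta_{p+q}\neq0$. If $p=1$, then $D_m^-\neq0$ for $m\leq q$. If $q=1$, then $D^+_m\neq0$ for $m\leq p$.
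\end{lemma}

\begin{proof}
Since $g_{12}=0$, we have $g_{22}\neq0$ and $f^0=O(z)$. By (\ref{ric}),
$$
A_{12}=-u_Nz^Nf\,(1+O(z^{-1})),\qquad A_{12}=u_{-N}z^{-N}f^0\,(1+O(z)).
$$
If $A_{12}=0$, then $f=f^0=0$, so the row $(1,0)$ shows that $S$ is terminal. The $(1,1)$ entries of (\ref{formal}) show that the constant term of $2A_{11}$ equals both $\mu+\kappa$ and $\mu-\kappa$. Hence $\kappa=0$.

For type $(p,q)$ we get $\phi_j=0$ for $-p<j<q$, and $\phi_{-p}\phi_q\neq0$. If $0<m<p+q$, the row $i=\max(0,m-p)$ of $(\phi_{i-j})_{0\leq i,j<m}$ is zero. If $m=p+q$, the upper left $q\times p$ block is zero and the two off-diagonal blocks are triangular, so $D_m=\pm\phi_{-p}^q\phi_q^p\neq0$. In the last two assertions the matrices are triangular, with diagonal entries $\phi_{-1}$ and $\phi_1$ respectively.
\end{proof}

\begin{corollary}\label{cor_R}
Let $R(S)=\{m\geq0\mid\Delta_m(S)\neq0\}$. Consecutive elements of $R(S)$ differ by at most $2N$. The set $R(S)$ is finite if and only if $S$ is terminal. In that case the level $\kappa$ is an integer $\leq0$, the largest element of $R(S)$ is $-\kappa$, and $\T_{-\kappa}S$ is triangular.
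\end{corollary}

\begin{proof}
Let $m\in R(S)$. By Lemmas \ref{lem_T} and \ref{lem_block} applied to $\T_mS$, either $R(S)$ meets $[m+1,m+2N]$, or $\T_mS$ is triangular. In the second case $S$ is terminal and $\kappa+m=0$. Conversely, if $S$ is terminal, its annihilating row solves (\ref{row}) with $c=0$ for all large $m$. So $R(S)$ is finite.
\end{proof}

Together with (\ref{orbit}), this shows that
\begin{equation}\label{E}
w\in\E_k\iff S(w)\text{ is terminal}.
\end{equation}

\subsection{Two examples}

\begin{example}\label{ex1}
Let $E$ be a Laurent polynomial with exponents strictly between $-N$ and $N$. Let $c\neq0$, put $U=\sum_{i=1}^Nu_{-i}z^{N-i}$, and expand $\sqrt{U^2-4cz^NE}=u_{-N}+O(z)$. Let $H$ be the sum of $\sum_{i=1}^Nu_iz^i$ and the terms of degree $\leq0$ of $-z^{-N}\sqrt{U^2-4cz^NE}$. Then
$$
A=\mat{H/2&E\\cz^{-N}&-H/2},\qquad g=\mat{1&0\\-c/u_{-N}&1}
$$
is a state. For any state, (\ref{formal}) shows that $-4\det A$ equals $(\omega+\kappa)^2+O(z^{N-1})$ at $\infty$ and $(\omega-\kappa)^2+O(z^{1-N})$ at $0$. So our state has the given parameters $u$, it has $\mu=\kappa$, and
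\begin{equation}\label{level}
\kappa=-\tfrac12\times\text{the coefficient of $z^N$ in }\sqrt{U^2-4cz^NE}.
\end{equation}

The $(2,1)$ entry of (\ref{formal}) gives $s=O(z^{-2N})$. The inverse of $\T_1$ takes a state of $\X^\circ$ to a state with $y=s^{(1)}$. If $s^{(1)}=0$, the new state is again in $\X^\circ$ because $\det g=1$, and by (\ref{schur}) the order of vanishing of $s$ drops by one. We can therefore go back $2N-1$ steps inside $\X^\circ$, finding $y=0$ and $v=1$ at each step.

Suppose that $\kappa=n$ is an integer. The $2N$ pairs $(x,y)$ at the levels $n-2N+1,\dots,n$ then form an admissible window $w$. By (\ref{schur}), the state at level $n-N+1$ has the jet of $w$. So our state is a rescaling of $\T_{N-1}S(w)$.
\end{example}

\begin{example}\label{ex2}
Let $w$ be a window of level $k$ with $v_k=0$. By (\ref{schur}), the series of $S(w)$ satisfy $a=x+O(z^{-N})$ and $b=y+O(z^N)$. The equation $\G=0$ then gives $u_Na^{(N)}=-kx$. Since $f=a-x$ and $f^0=1/b-x$, the state $S(w)$ has type $(N,N)$ if $k\neq0$, and is triangular if $k=0$. In particular, blocks of $2N-1$ vanishing $\tau_l$ occur in the self-dual case too.

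Now consider a solution on the half-line $j\leq0$ with $v_0=0$ and $v_j\neq0$ for $j<0$. The equations with $j\leq0$ do not involve positive indices, so we may extend the sequence by zeros. By Proposition \ref{prop_link}, the states of its windows of level $k\leq1-N$ transform to a triangular state. These windows are therefore admissible and lie in $\E_k$. The reflection of the solution given by the matrix integrals is of this kind whenever no $I_j^0$ vanishes. This holds when $\mu=0$ and $u$ is real and self-dual, since the integrand is then positive.
\end{example}

\subsection{Proof of Theorem \ref{thm_pat} (a)--(c)}

(a) By (\ref{orbit}), the state $\T_{n-k}S(w)$ exists and has $g_{12}=0$. If it is triangular, then $n=0$ and $w\in\E_k$. Otherwise apply Lemma \ref{lem_block} and (\ref{toep}) to it. In the self-dual case it is fixed by $\iota$, so $p=q$.

(b) By duality we may assume that $q\leq N$. In Example \ref{ex1}, take $E$ with extreme exponents $N-p$ and $q-N$. The level (\ref{level}) is a polynomial in $c$ without constant term. Its linear coefficient is the constant term of $E/U$. This is non-zero for generic $u$, because $q-N\leq0$. If $q=1$, the polynomial has degree exactly $N$ for every $u$. In both cases it takes the value $n$ at some $c\neq0$.

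(c) Call $j$ \emph{good} if some rescaling of $S_j$ by an element of $\C((\lambda))^*$ has no pole in $\lambda$. Then $x_j$ and $y_j$ have no pole. The level of the given pole-free window is good.

Let $j$ be good, and let $S$ be a pole-free rescaling of $S_j$. Let $e\geq0$ be the least order in $\lambda$ among $g_{12}$ and the coefficients of $A_{12}$. It is finite, because $v_j\neq0$. The state $\lambda^{-e}\cdot S$ is still pole-free, and it is not triangular at $\lambda=0$. By Lemma \ref{lem_block}, $\Delta_m(\lambda^{-e}\cdot S)$ is a unit of $\C[[\lambda]]$ for some $m$ with $1\leq m\leq2N$. Hence $j+m$ is good. This proves the bound to the right of the window, and reflection gives it to the left.

For sharpness, take a very general line through a window with a singularity of type $(2N-1,1)$. By (a), the functions $y_{n+1},\dots,y_{n+2N-1}$ all have poles on it. \qed

\section{Singularity confinement}\label{sec_conf}

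\subsection{Return to an admissible window}

\begin{lemma}\label{recur}
A non-terminal state $S$ lies in the Zariski closure of the set of its transforms $\T_iS$, with $i\in R(S)$ and $i\geq1$.
\end{lemma}

\begin{proof}
Let $C_j$ be the closure of $\{\T_iS\mid i\in R(S),\ i\geq j\}$. This decreasing chain of closed sets stabilizes. Since $R(S)$ is infinite, there is $m\in R(S)$ with $m\geq1$ and $C_m=C_{m+1}$.

The image $V$ of $\T_m$ is open and contains $\T_mS$. Hence $\T_mS$ lies in the closure of those $\T_iS$, with $i>m$, that belong to $V$. For such an $i$, the state $\T_m^{-1}\T_iS$ is the $(i-m)$-transform of $S$. Now apply the continuous map $\T_m^{-1}:V\to\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gen} (i), general and self-dual]
By Lemma \ref{recur}, the open sets $\W_m=\W\cap\T_m^{-1}(\W)$, $m\geq1$, cover the non-terminal states of $\W$. Since $\X$ is Noetherian, their union equals $\W_1\cup\dots\cup\W_M$ for some $M$. This $M$ depends on $N$ only, because $u$ and $\kappa$ vary over $\X$.

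Let $w\notin\E_k$ be admissible. By (\ref{E}), $S(w)\in\W_m$ for some $m\leq M$. Near $(1,u,k,w)$ the map $\Phi^{-1}\T_m\Phi$ is biholomorphic. By Proposition \ref{prop_link} it has the form
$$
(h,u,\kappa,w)\mapsto(h\eta,u,\kappa+m,w'),
$$
where $\eta$ and $w'$ do not depend on $h$, and $w'=\Psi_{k,k+m}(w)$ for $\kappa=k$. So $k+m$ is a return time. The new window is admissible and its state is non-terminal, so the argument can be repeated.

If $u$ and $w$ are self-dual, these local isomorphisms commute with duality. They therefore restrict to local isomorphisms between self-dual windows.
\end{proof}

\begin{remark}\label{N1}
This proof is valid for $N=1$, where every window is admissible. In that case the equations at $k=0$ read $u_1x_1+u_{-1}x_{-1}=0$ and its dual. Hence $x_j=c^jx_{-j}$ and $y_j=c^{-j}y_{-j}$, with $c=-u_{-1}/u_1$, since both sides solve the recursion and agree for $j=0,1$. So $\Psi_{k,1-k}$ is a linear isomorphism for $k\leq0$, and every window is confined. The same symmetry pairs a pole at $n$ with a pole at $-n$. This is why Theorem \ref{thm_pat}(d) requires $N\geq2$.
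\end{remark}

\begin{remark}
If the explicit factor $k$ in (\ref{rec}) is replaced by $k+\gamma$ with $\gamma\notin\Z$, no terminal states occur. The same proof then shows that every admissible window is confined.
\end{remark}

\subsection{The windows that are not confined}

\begin{proof}[Proof of Theorem \ref{thm_gen} (iii) and of its self-dual version]
Fix $u$. A triangular state has $2A_{11}=\omega$. It is determined by $\mu$, $g_{11}$, $g_{21}$ and the $2N-1$ middle coefficients of $A_{21}$, all of which are free. So these states form an irreducible variety of dimension $2N+2$. By Corollary \ref{cor_R} and (\ref{E}), the map $(h,w)\mapsto\T_{-k}\Phi(h,u,k,w)$ identifies the pairs with $w\in\E_k$ admissible with an open subset of this variety. The codimension is thus $(4N+1)-(2N+2)=2N-1$. Example \ref{ex1} with $E=0$ gives an admissible window in $\E_{1-N}$.

In the self-dual case, a triangular state is fixed by $\iota$ exactly when
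$$
\mu=0,\qquad g_{11}=\pm1,\qquad A_{21}(z)-A_{21}(1/z)=g_{11}g_{21}\,\omega(z).
$$
This leaves $N+1$ parameters, so the codimension is $(2N+1)-(N+1)=N$. Existence was shown in Example \ref{ex2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gen} (ii), general and self-dual]
The polynomial
$$
\Lambda_k=\prod_{k-N<j<k+N-1}v_j^{\,2\min(j-k+N,\ k+N-1-j)}
$$
vanishes exactly on the non-admissible windows. By (\ref{lead}), the Jacobian of $\Psi_{k,k+1}$ is
$$
\left(\frac{v_{k-N+1}\cdots v_{k-1}}{v_{k+1}\cdots v_{k+N-1}}\right)^2=\frac{\Lambda_k}{\Lambda_{k+1}}.
$$
Hence the Jacobian of $\Psi_{k,l}$ is $\Lambda_k/(\Lambda_l\circ\Psi_{k,l})$. If $l$ is a return time of $w$, it follows that $\Lambda_k(w)\neq0$. In the self-dual case the same computation holds up to sign, with the exponents halved.

Now let $w_*\in\E_k$ be admissible, and suppose that $\Psi_{k,l}$ is holomorphic at $w_*$ for some $l=k+m>0$. Near $w_*$, both $S=S(w)$ and $S'=\Phi(1,u,l,\Psi_{k,l}(w))$ depend holomorphically on $w$. For generic $w$ we have $\T_mS=\eta\cdot S'$, where $\eta=v_k\cdots v_{l-1}$ is a rational function of $w$. By (\ref{transf}), the matrix $\tilde T=\diag(\eta^{-1},1)T$, which is polynomial in $z$ of degree at most $m$, satisfies
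\begin{equation}\label{Ttilde}
\tilde T=Y'^\infty\diag(z^m/\eta,1)(Y^\infty)^{-1}=Y'^0\diag(1/\eta,z^m)(Y^0)^{-1}.
\end{equation}

Suppose that $\eta$ has a pole along a hypersurface through $w_*$. At its general point, $\tilde T$ is finite and has rank one. A non-zero polynomial row $t$ with $t\tilde T=0$ annihilates the second columns of $Y'^\infty$ and $Y'^0$. Then $S'$ is terminal of level $l>0$, contrary to Corollary \ref{cor_R}.

Suppose that $\eta$ vanishes along a hypersurface through $w_*$. At its general point, $\eta\tilde T$ is finite and has rank one. A non-zero row of this matrix annihilates the second columns of $Y^\infty$ and $Y^0$. The hypersurface is then contained in $\E_k$. This is impossible, because near $w_*$ the set $\E_k$ has codimension $2N-1\geq2$, or $N\geq2$ in the self-dual case.

Therefore $\eta$ is holomorphic and non-zero at $w_*$. By (\ref{Ttilde}), the terminal state $S(w_*)$ has an $m$-transform, of level $l>0$. This contradicts Corollary \ref{cor_R}.
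\end{proof}

Theorems \ref{thm_gen} and \ref{thm_sd} are now proved.

\subsection{The generic singularity}

We prove Theorem \ref{thm_pat}(d). Let $Z_k$ be the affine space of jets (or of self-dual jets) of level $k$, identified with the states that have $h=1$. The recursion identifies all the $Z_k$ birationally. By (\ref{orbit}), the map from $Z_k$ to $Z_l$, $l>k$, is a local isomorphism wherever $\tau_{l-1}\tau_l\neq0$. We identify hypersurfaces that correspond under such local isomorphisms. Let
$$
\Theta_n=\{v_{n-1}=0\}\subset Z_{n-1}.
$$
It is irreducible in the general case. In the self-dual case it has two components, exchanged by the symmetry $x\mapsto-x$ of the equation.

\emph{Step 1: $\tau_{n+1}$ and $\tau_{n+2}$ do not vanish on any component of $\Theta_n$.} On $\Theta_n$ we have $\phi=(a-x)-(1/b-x)$ and $\phi_0=0$. Thus
$$
D_2=-x^2a^{(1)}b^{(1)},\qquad
D_3=x^2(a^{(1)})^2b^{(2)}+x^4(b^{(1)})^2a^{(2)}-x^3(a^{(1)}b^{(1)})^2.
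$$
Since $N\geq2$, the coefficients $a^{(1)},b^{(1)}$ are coordinates. The coefficients $a^{(2)},b^{(2)}$ are coordinates if $N\geq3$. If $N=2$, they are affine functions of $a^{(1)},b^{(1)}$, by (\ref{gam}). So the quartic term cannot cancel, and neither $D_2$ nor $D_3$ vanishes identically. In particular the generic type is $(1,1)$, and $x_n,y_n$ have poles along $\Theta_n$.

\emph{Step 2: an irreducible hypersurface of $Z_k$ on which $\tau_l$ vanishes is a component of $\Theta_l$.} Let $j$ be the first index for which $\tau_j$ vanishes on it. It is carried to a hypersurface of $Z_{j-1}$ on which $v_{j-1}=0$. By Step 1, the next such index $j'$ is at least $j+3$. So the hypersurface is also carried to $Z_{j'-1}$, and we continue by induction.

\emph{Step 3: no $\tau_l$ with $l>n$ vanishes on a component of $\Theta_n$.} Otherwise, by Step 2 and symmetry, $\Theta_l$ and $\Theta_n$ have the same components. Consider the polynomial $\prod_{j=n}^{l-1}v_j^{l-j}$ on $Z_n$. By Step 2, a component of its zero set would be a component of $\Theta_n$. But $x_n$ has a pole along $\Theta_n$, whereas it is a coordinate on $Z_n$. So this polynomial is a non-zero constant $c$. With initial level $n-2$, this means that $\tau_l\,\tau_{n-1}^{\,l-n}=c\,\tau_n^{\,l-n+1}$. On $\Theta_{n-1}$ the left side vanishes and, by Step 1, the right side does not. This is a contradiction.

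Hence $x_l$ and $y_l$ are holomorphic at the general point of $\Theta_n$ for all $l>n$. By Step 1, $\Theta_n$ is carried to $\{v_{n+1}=0\}\subset Z_{n+2}$. This hypersurface is the mirror image of $\Theta_{-n}$, since reflection permutes the coordinates of the jet. So the same conclusion holds for $l<n$. Finally, by Step 2, the admissible windows of level $n-N$ with $v_{n-1}=0$ correspond to $\Theta_n$. The poles of $x_n,y_n$ along it are simple, by (\ref{lead}). \qed

\section{Degree growth}\label{sec_deg}

We prove Theorem \ref{thm_deg}. The proof is the same in the general and the self-dual case. By (\ref{lead}), the degrees of $\Psi_{j,j+1}$ and of its inverse are bounded independently of $j$. So changing $k$ or $m$ by a bounded amount changes $\deg\Psi_{k,k+m}$ by a bounded factor. In particular we may assume that $k\geq1$, so that no state is terminal.

Let $\tilde f=O(z)$ be the ratio of the entries in the second column of $g^{-1}Y^0$. It satisfies (\ref{ric}) with $g^{-1}Ag$ in place of $A$, and with $y=g_{22}$ we have
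\begin{equation}\label{ftilde}
f^0=\frac{g_{12}}y+\frac{\tilde f}{y(y+g_{21}\tilde f)}.
\end{equation}

\subsection{The upper bound}

By induction from (\ref{ric}), the $j$-th coefficient of $f$ is a polynomial of degree at most $2j-1$ in the coefficients of $A$. The same holds for $\tilde f$ and $g^{-1}Ag$. Hence $\phi_j(S(w))$ is a polynomial in $w$ and $1/y_k$, of degree $O(|j|+1)$. So $D_m$ and $D_m^\pm$ have degree $O(m^2)$. By (\ref{toep}) and (\ref{orbit}), so do $x_{k+m}$ and $y_{k+m}$.

\subsection{The lower bound}

Take a very general window, and add $\xi$ to both $x_{k-N}$ and $y_{k-N}$. Along this line, only $s^{(N)}$ and $r^{(N)}$ vary in the jet. By (\ref{match}) and (\ref{mu}), $g$ is constant and $A$ changes by $\xi X$, for a constant matrix $X$.

Put $\tilde X=g^{-1}Xg$. By (\ref{formal}), the entries $X_{12},X_{21},\tilde X_{12},\tilde X_{21}$ are non-zero multiples of the $\xi$-derivatives of $a^{(N)},s^{(N)},b^{(N)},r^{(N)}$ respectively. By (\ref{tri}) and (\ref{lead}), none of these vanishes.

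By (\ref{ric}) and (\ref{ftilde}), $\deg_\xi\phi_j\leq|j|/N$. For $j\neq0$, let $c_j$ be the coefficient of $\xi^{|j|}$ in $\phi_{Nj}$. Keeping only the top degree terms in (\ref{ric}), we find that $F=\sum_{j\geq1}c_{-j}\zeta^j$ satisfies
$$
F=\frac{-X_{12}\zeta}{u_N+2X_{11}\zeta-X_{21}\zeta F}.
$$
Iterating this equation expands $F$ as a Jacobi continued fraction with non-zero partial numerators. The Hankel determinants of such a series are products of powers of the partial numerators \cite{Wa}. So $\det(c_{-i-j-1})_{0\leq i,j<n}\neq0$ for all $n$. The same argument applies to $\tilde f$, and passing to $f^0$ by (\ref{ftilde}) changes only the first level of the continued fraction. Hence $\det(c_{i+j+1})_{0\leq i,j<n}\neq0$ as well.

Let $m=2Nn$. A permutation $\pi$ contributes to $D_m$ a term of degree at most
$$
\frac1N\sum_i|i-\pi(i)|\leq\frac{m^2}{2N}=2Nn^2.
$$
The second inequality is an equality only if $\pi$ exchanges the two halves of $\{0,\dots,m-1\}$. So the coefficient of $\xi^{2Nn^2}$ comes from the two off-diagonal blocks of size $Nn$. Their top degree parts split according to residues modulo $N$. The coefficient is therefore
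$$
\pm\det(c_{i+j+1})_{0\leq i,j<n}^N\,\det(c_{-i-j-1})_{0\leq i,j<n}^N\neq0.
$$
Thus $\deg_\xi\tau_l=2Nn^2$ for $l=k+2Nn$.

Let $\xi_0$ be a root of $\tau_l$. Let $o_j$ be the order of $\tau_j$ at $\xi_0$, and let $\pi_j\geq0$ be the order of the pole of $v_j$ there. By Corollary \ref{cor_R}, there are $l_1<l<l_2$ with $l_2-l_1\leq2N$ and $o_{l_1}=o_{l_2}=0$. Since $v_j=\tau_{j+1}\tau_{j-1}/\tau_j^2$, we have $2o_j-o_{j-1}-o_{j+1}\leq\pi_j$. The Green function of the second difference on $[l_1,l_2]$ takes values in $[0,N/2]$, so
$$
o_l\leq\frac N2\sum_{|j-l|<2N}\pi_j.
$$
Summing over the roots gives $\sum_{|j-l|<2N}\deg_\xi v_j\geq4n^2$. Since $\deg_\xi v_j\leq2\deg\Psi_{k,j}$, the lower bound follows. \qed

\section{Appendix}

We derive (\ref{gam}) from (\ref{rec}). Let $G=\sum_{i\geq0}L_1^iz^{-i}$, and put $\alpha_i=a_{i+1}/z$. The recursion for $a_i$ gives
\begin{equation}\label{aid}
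a_i-x_i=\frac{v_i\alpha_i}{1+y_i\alpha_i},\qquad1-y_ia_i=\frac{v_i}{1+y_i\alpha_i}.
\end{equation}
Fix $k$, and write $x,y,v,a,\alpha,s$ for the quantities with index $k$. Put
$$
Q=1+xs+y\alpha+\alpha s=(1+y\alpha)(1+as)=(1+xs)(1+a_{k+1}s_{k+1}).
$$

\begin{lemma}
We have
$$
G_{kk}=\frac{1+y\alpha}Q,\qquad G_{k+1,k+1}=\frac{1+xs}Q,\qquad G_{k+1,k}=-\frac{z\alpha s}Q.
$$
\end{lemma}

\begin{proof}
Put $p_i=G_{i+1,k}$ and $q_i=\sum_{l\leq i}y_lp_l$. The sum converges, because $G_{lk}=O(z^{l-k})$ for $l<k$. The equation $(z-L_1)G=z$ reads
\begin{equation}\label{pq}
zp_{i-1}=p_i-x_iq_i+z\delta_{ik},\qquad q_{i-1}=q_i-y_ip_i.
\end{equation}
Let $d_i=q_i-zs_{i+1}p_i$ and $e_i=p_i+\alpha_iq_i$. For $i\neq k$, equations (\ref{pq}), (\ref{schur}) and (\ref{aid}) give
$$
d_{i-1}=(1+x_is_i)\,d_i,\qquad e_{i-1}=\frac{v_i}{z(1+y_i\alpha_i)}\,e_i.
$$
As $i\to-\infty$, $d_i$ tends to $0$ in the $z^{-1}$-adic topology, so the first relation gives $d_{k-1}=0$. The second shows that $e_k$ is divisible by every power of $z^{-1}$, so $e_k=0$.

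Thus $q_{k-1}=zsp_{k-1}$ and $p_k=-\alpha q_k$. Substituting in (\ref{pq}) with $i=k$ gives $q_k=zs/Q$. Hence $p_k=-z\alpha s/Q$ and $p_{k-1}=(1+y\alpha)/Q=1/(1+a_ks_k)$. Replacing $k$ by $k+1$ in the last expression gives $G_{k+1,k+1}$.
\end{proof}

It follows that
$$
z^{-1}G_{k+1,k}-G_{k+1,k+1}=\frac{y\alpha}Q-1,\qquad z^{-1}G_{k+1,k}-G_{kk}=\frac{xs}Q-1.
$$
Applying $\br{\,\cdot\,}_+$ gives the terms of $\G_k$ and $\Gt_k$ that contain $L_1$. The terms that contain $L_2$ follow by duality. With $\beta=zb_{k+1}$, $r=r_k$ and $\tilde Q=1+x\beta+yr+\beta r$, we obtain
$$
\G_k=kx+v\br{\alpha/Q}_++v\br{r/\tilde Q}_-,\qquad
\Gt_k=ky+v\br{s/Q}_++v\br{\beta/\tilde Q}_-.
$$
By (\ref{aid}) and its dual, this is (\ref{gam}). Formula (\ref{lead}) follows from (\ref{gam}) and (\ref{tri}).

Finally, reversing the indices and replacing $z$ by $1/z$ exchanges $\alpha$ with $r$, $s$ with $\beta$, and $Q$ with $\tilde Q$. So the reflection takes $(\G_k,\Gt_k)$ to $-(\G_{-k},\Gt_{-k})$.

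\begin{thebibliography}{99}
\bibitem{AvM} M. Adler, P. van Moerbeke, Recursion relations for unitary integrals, combinatorics and the Toeplitz lattice, \emph{Comm. Math. Phys.} 237 (2003), 397--440.
\bibitem{AvMV} M. Adler, P. van Moerbeke, P. Vanhaecke, Singularity confinement for a class of $m$-th order difference equations of combinatorics, arXiv:math-ph/0601020.
\bibitem{AB} D. V. Anosov, A. A. Bolibruch, \emph{The Riemann--Hilbert Problem}, Vieweg, 1994.
\bibitem{ArB} D. Arinkin, A. Borodin, Tau-function of discrete isomonodromy transformations and probability, arXiv:0706.3073.
\bibitem{BGT} J. P. Bell, D. Ghioca, T. J. Tucker, The dynamical Mordell--Lang problem for \'etale maps, \emph{Amer. J. Math.} 132 (2010), 1655--1675.
\bibitem{Bo} A. Borodin, Discrete gap probabilities and discrete Painlev\'e equations, \emph{Duke Math. J.} 117 (2003), 489--542.
\bibitem{CaT} A. S. Carstea, T. Takenawa, Space of initial conditions and geometry of two 4-dimensional discrete Painlev\'e equations, arXiv:1810.01664.
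\bibitem{CMT} G. A. Cassatella-Contra, M. Ma\~nas, P. Tempesta, Singularity confinement for matrix discrete Painlev\'e equations, \emph{Nonlinearity} 27 (2014), 2321--2335.
\bibitem{CT} T. Chouteau, S. Tarricone, Recursion relation for Toeplitz determinants and the discrete Painlev\'e II hierarchy, \emph{SIGMA} 19 (2023), 030.
\bibitem{CJ} C. Cresswell, N. Joshi, The discrete first, second and thirty-fourth Painlev\'e hierarchies, \emph{J. Phys. A} 32 (1999), 655--669.
\bibitem{Gr} W. B. Gragg, The Pad\'e table and its relation to certain algorithms of numerical analysis, \emph{SIAM Review} 14 (1972), 1--62.
\bibitem{GRP} B. Grammaticos, A. Ramani, V. Papageorgiou, Do integrable mappings have the Painlev\'e property?, \emph{Phys. Rev. Lett.} 67 (1991), 1825--1828.
\bibitem{HV} J. Hietarinta, C. Viallet, Singularity confinement and chaos in discrete systems, \emph{Phys. Rev. Lett.} 81 (1998), 325--328.
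\bibitem{HRV} A. N. W. Hone, J. A. G. Roberts, P. Vanhaecke, A family of integrable maps associated with the Volterra lattice, arXiv:2309.02336.
\bibitem{IIS} M. Inaba, K. Iwasaki, M.-H. Saito, Moduli of stable parabolic connections, Riemann--Hilbert correspondence and geometry of Painlev\'e equation of type VI, I, \emph{Publ. RIMS} 42 (2006), 987--1089.
\bibitem{JM} M. Jimbo, T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients, II, \emph{Physica D} 2 (1981), 407--448.
\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients, I, \emph{Physica D} 2 (1981), 306--352.
\bibitem{JKM} N. Joshi, K. Kajiwara, M. Mazzocco, Generating function associated with the determinant formula for the solutions of the Painlev\'e II equation, arXiv:nlin/0406035.
\bibitem{Sa} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, \emph{Comm. Math. Phys.} 220 (2001), 165--229.
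\bibitem{Ta} T. Takenawa, Algebraic entropy and the space of initial values for discrete dynamical systems, \emph{J. Phys. A} 34 (2001), 10533--10545.
\bibitem{Wa} H. S. Wall, \emph{Analytic Theory of Continued Fractions}, Van Nostrand, 1948.
\bibitem{WGR} R. Willox, B. Grammaticos, A. Ramani, The trouble with deautonomising higher order maps, arXiv:2602.04147.
\end{thebibliography}
\end{document}
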